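\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{A One-Integral Proof of the Sason--Verd\'u\\ Bounds on Moments via R\'enyi Entropies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the key theorem of Sason and Verd\'u, which bounds the moments of a positive function of a discrete random variable from both sides in terms of R\'enyi entropies of positive and negative orders. After one rescaling, the difference between the moment and its bound is a sum of elementary integrals of the same sign. The lower bound, the upper bound and the conditions for equality all follow from this identity. The proof invokes no named inequality and no property of the R\'enyi divergence, and it does not split into cases according to the signs of the parameters. The lower bounds on guessing moments, with or without side information, are recovered as a corollary. A separate short argument recovers and slightly tightens the upper bounds of Sason and Verd\'u on optimal guessing moments.
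\end{abstract}

\section{Introduction}

\subsection{Prior work}

Suppose that a discrete random variable $X$ is to be identified by trying its possible values one at a time, and let $g(x)$ be the position of $x$ in the list of trials. Massey \cite{Massey} bounded $\E[g(X)]$ from below in terms of the Shannon entropy. Arikan \cite{Arikan} showed that, for $\rho>0$, the optimal moment $\E[g^\rho(X)]$ is governed by the R\'enyi entropy of order $\frac1{1+\rho}$, and Bozta\c{s} \cite{Boztas} refined his upper bound. Courtade and Verd\'u \cite[Lemma~2]{CV} gave the lower bound for arbitrary positive functions $g$ and nonzero $\rho>-1$. The lower bounds in \cite{Arikan} and \cite{CV} rest on the reverse H\"older inequality. Kumar {\em et al.} \cite{Kumar} derived the bound in this range from the Karush--Kuhn--Tucker conditions.

Sason and Verd\'u \cite[Theorem~1]{SV} introduced a free parameter $\beta$, with $\beta=1$ corresponding to the earlier results. They obtained two-sided bounds for every $\rho\neq0$, together with the conditions for equality. This is the key result of \cite{SV}, and it supplies the lower bounds there on guessing moments and on lossless compression. Two proofs are given in \cite{SV}. Both express the slack as a R\'enyi divergence between two auxiliary distributions, quote the sign of that divergence at positive and at negative orders from \cite{EH}, and go through four cases. For positive orders, Rioul \cite{Rioul} derived a closely related Gibbs inequality, also from the R\'enyi divergence. B\'eguinot and Rioul \cite{BR} used it to find optimal lower bounds on guessing moments.

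The key result is equivalent to H\"older's inequality together with its reverse forms, so its proof can draw on classical ideas. Normalizing and then summing a pointwise comparison of areas is the standard route from Young's inequality to H\"older's \cite{HLP}. Other routes appear in \cite{NSM} and \cite{Hung}. The integral used below is, up to a constant factor, the Bregman divergence of a power function, known in statistics as the density power divergence \cite{BHHJ}; see \cite{BCC} for arbitrary real orders. Its relation to the scale-invariant logarithmic divergences of \cite{JHHB} and \cite{Sundaresan} is also known (see, e.g., \cite{KF}). The closest use of it that we know in the present context is by Bercher \cite{Bercher}, who identified extremal distributions for R\'enyi functionals, treating orders in $(0,1)$ and $(1,\infty)$ separately. The contribution here is an arrangement of these ingredients which proves all of \cite[Theorem~1]{SV} in a single computation.

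\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes definitions and conventions. Section~\ref{sec:key} contains the main contribution, a self-contained proof of the key result. The remaining parts are supplementary. Section~\ref{sec:lower} deduces the lower bounds on guessing moments in \cite[Theorems~2 and~7]{SV}. Section~\ref{sec:upper} proves one statement which implies the upper bounds in \cite[Theorems~4--6 and~8]{SV}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $X$ has probability mass function $P$ on a finite or countably infinite set $\X$. The functions $\log$ and $\exp$ have a common base larger than~1.

\begin{definition}[\cite{Renyi,Arimoto}]
For $\alpha\in\mathbb{R}\setminus\{0,1\}$, the R\'enyi entropy of $X$ and its Arimoto--R\'enyi conditional entropy given a discrete random variable $Y$ are
\begin{align}
H_\alpha(X)&=\frac1{1-\alpha}\log\sum_{x\in\X}P^\alpha(x),\\
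H_\alpha(X|Y)&=\frac{\alpha}{1-\alpha}\log\sum_y P_Y(y)\exp\Bigl(\frac{1-\alpha}{\alpha}\,H_\alpha(X|Y=y)\Bigr),\label{eq:arimoto}
\end{align}
where $0^\alpha=+\infty$ for $\alpha<0$.
\end{definition}

\begin{definition}
Given $g\colon\X\to(0,\infty)$ and $\rho\neq0$, let
\begin{align}
L(\beta)&=\frac1\beta\Bigl[H_{\frac{\beta}{\beta+\rho}}(X)-\log\sum_{x\in\X}g^{-\beta}(x)\Bigr],\quad \beta\notin\{0,-\rho\},\label{eq:L}\\
Q_\tau(x)&=\frac{g^{-\tau}(x)}{\sum_{a\in\X}g^{-\tau}(a)},\quad x\in\X,
\end{align}
where $Q_\tau$ is defined when its denominator is finite.
\end{definition}

The values $L(\beta)=\pm\infty$ are allowed. If both series in \eqref{eq:L} diverge, the bracket reads $\infty-\infty$. Then $L(\beta)$ is undefined, and this $\beta$ is omitted from suprema and infima. This cannot happen on a finite alphabet.

\section{Bounds on Moments}

\subsection{Key result}\label{sec:key}

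\begin{theorem}[{\cite[Theorem~1]{SV}}]\label{thm:key}
Let $g\colon\X\to(0,\infty)$ and $\rho\neq0$.
\begin{enumerate}[1)]
\item The $\rho$-th moment of $g(X)$ satisfies
\begin{align}\label{eq:key}
\sup_{\beta>-\rho,\;\beta\neq0}L(\beta)\;\le\;\frac1\rho\log\E[g^\rho(X)]\;\le\;\inf_{\beta<-\rho,\;\beta\neq0}L(\beta).
\end{align}
\item The following identities and converse hold.
\begin{enumerate}[a)]
\item If $\X$ is finite and $P=Q_\rho$, then
\begin{align}
\frac1\rho\log\E[g^\rho(X)]=-\frac1\rho\log\Bigl(\frac1{|\X|}\sum_{x\in\X}g^{-\rho}(x)\Bigr).
\end{align}
\item If $P=Q_\nu$ with $\nu\notin\{0,\rho\}$ and $L(\nu-\rho)$ is defined, then $L(\nu-\rho)=\frac1\rho\log\E[g^\rho(X)]$. Thus the left inequality in \eqref{eq:key} is an equality if $\nu>0$, the right one is an equality if $\nu<0$, and the corresponding extremum is attained at $\beta=\nu-\rho$.
\item Conversely, if either inequality in \eqref{eq:key} is an equality between finite numbers and its extremum is attained at $\beta$, then $P=Q_{\beta+\rho}$.
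\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
Fix $\beta$ for which $L(\beta)$ is defined, and put
\[
\nu=\beta+\rho,\qquad \alpha=\frac\beta\nu,\qquad S=\sum_xP^\alpha(x),\qquad T=\sum_xg^{-\beta}(x).
\]
Since $1-\alpha=\rho/\nu$,
\begin{align}\label{eq:LST}
L(\beta)=\frac1\beta\Bigl[\frac\nu\rho\log S-\log T\Bigr].
\end{align}
Item~1) asserts that $\frac1\rho\log\E[g^\rho(X)]$ is at least $L(\beta)$ when $\nu>0$, and at most $L(\beta)$ when $\nu<0$.

Assume first that $S$ and $T$ are finite. Multiplying $g$ by a constant $c>0$ adds $\log c$ to both of the quantities being compared, leaves $Q_\nu$ unchanged, and multiplies $T$ by $c^{-\beta}$. We may therefore assume that $T=S$, and then $L(\beta)=\frac1\rho\log S$. For each $x$, with the argument $x$ suppressed,
\begin{align}\label{eq:int}
\int_{g^{-\nu}}^{P}\bigl(g^\rho-t^{-\rho/\nu}\bigr)\dd t
=Pg^\rho-g^{-\beta}-\frac{P^\alpha-g^{-\beta}}{\alpha}.
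\end{align}
(If $P(x)=0$, then $S<\infty$ forces $\alpha>0$, so the integral converges.) When we sum over $x$, the fractions cancel because $T=S$, which leaves
\begin{align}\label{eq:sum}
\E[g^\rho(X)]-S=\sum_x\int_{g^{-\nu}(x)}^{P(x)}\bigl(g^\rho(x)-t^{-\rho/\nu}\bigr)\dd t.
\end{align}
Each integrand vanishes at $t=g^{-\nu}(x)$, and its derivative in $t$ has the sign of $\rho/\nu$. Hence each integral has the sign of $\rho/\nu$, in whichever direction it is traversed, unless its endpoints coincide. It follows that
\begin{align}\label{eq:gap}
\frac1\rho\log\E[g^\rho(X)]-L(\beta)=\frac1\rho\log\frac{\E[g^\rho(X)]}{S}
\end{align}
is zero if $P=g^{-\nu}$, and has the sign of $\nu$ otherwise. This proves Item~1) for finite $S$ and $T$.

It also proves Item~2c), since a finite $L(\beta)$ has finite $S$ and $T$, and $P=g^{-\nu}$ implies $P=Q_\nu$. For Item~2b), write $P=\kappa g^{-\nu}$, so that $S=\kappa^\alpha T$. The two sums are not both infinite, so both are finite, and the normalization $T=S$ gives $\kappa=1$. Hence \eqref{eq:gap} is zero. Item~2a) is the evaluation $\E[g^\rho(X)]=|\X|/\sum_xg^{-\rho}(x)$.

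It remains to prove Item~1) when one of $S$ and $T$ is infinite. If $S$ contains an infinite term, then $\alpha<0$, so $\beta$ and $\nu$ have opposite signs and the bound is the trivial one, $L(\beta)=-\infty$ for $\nu>0$ or $L(\beta)=+\infty$ for $\nu<0$. Otherwise, note that the inequality between $\frac1\rho\log\sum_xP(x)g^\rho(x)$ and \eqref{eq:LST} was obtained without using $\sum_xP(x)=1$. It therefore holds with all three sums restricted to a finite set of positive probability, and we let this set increase to $\X$.
\end{IEEEproof}

\begin{remark}
The cancellation in \eqref{eq:sum} is what removes the case analysis. The coefficient $1/\alpha$ multiplies $S-T=0$, so the sign of the order never enters. The only fact about inequalities used in \eqref{eq:sum} is the monotonicity of a power of $t$.

For comparison, the shortest alternative we know applies H\"older's inequality to $P^\alpha=(Pg^\rho)^\alpha(g^{-\beta})^{1-\alpha}$. It needs the direct inequality for $0<\alpha<1$, the reverse inequality for $\alpha<0$ and $\alpha>1$, and their equality conditions. One must then track the sign of $\rho\beta/\nu$ when dividing by it. That argument, like the ones based on the R\'enyi divergence, quotes a result equivalent to the theorem. The proof above quotes none.
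\end{remark}

\begin{remark}
The provisos in Items~2b) and~2c) are implicit in \cite{SV}, and they hold automatically on finite alphabets. The first is needed for the statement to have a meaning. The second cannot be dropped. Take $\X=\{1,2,\ldots\}$, $g(k)=k$, $P(k)\propto k^{-3/2}$ and $\rho=1$. Then $L(2)=\log\E[g(X)]=+\infty$, although $P\neq Q_3$.

The convention $0^\alpha=+\infty$ for $\alpha<0$ is needed as well. If the entropy ignored zero masses, then $P=(1,0)$, $g\equiv1$ and $\rho=1$ would give $L(-\frac12)=2\log2>0=\log\E[g(X)]$. One may of course apply the theorem with $\X$ replaced by the support of $P$.
\end{remark}

\subsection{Lower bounds on guessing moments}\label{sec:lower}

A guessing function on $\X=\{1,\ldots,M\}$ is a permutation of $\X$. For every such function, $\sum_xg^{-\beta}(x)$ equals $h_M(\beta)=\sum_{k=1}^Mk^{-\beta}$.

\begin{corollary}\label{cor:lower}
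Let $\X=\{1,\ldots,M\}$, let $Y$ be discrete, and let $g(\cdot|y)$ be a guessing function for every $y$. For $\rho\neq0$,
\begin{align}\label{eq:lower}
\frac1\rho\log\E[g^\rho(X|Y)]\ge\sup_{\beta>-\rho,\;\beta\neq0}\frac1\beta\Bigl[H_{\frac\beta{\beta+\rho}}(X|Y)-\log h_M(\beta)\Bigr].
\end{align}
\end{corollary}

\begin{IEEEproof}
Fix $\beta$ and let $\alpha=\frac\beta{\beta+\rho}$. For every $y$ of positive probability, Theorem~\ref{thm:key} gives
\[
\frac1\rho\log\E[g^\rho(X|y)\mid Y=y]\ge\frac1\beta\bigl[H_\alpha(X|Y=y)-\log h_M(\beta)\bigr].
\]
Apply the nondecreasing map $z\mapsto\frac1\rho\log\sum_yP_Y(y)\exp(\rho z(y))$ to both sides, and use \eqref{eq:arimoto} with $\frac{1-\alpha}\alpha=\frac\rho\beta$.
\end{IEEEproof}

\begin{remark}
In \cite[Theorems~2 and~7]{SV}, the sum $h_M(\beta)$ is replaced by a closed-form estimate $u_M(\beta)$. The Appendix checks that this can only decrease the right side of \eqref{eq:lower}. Both theorems thus follow from Corollary~\ref{cor:lower}, the first by taking $Y$ constant.
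\end{remark}

\subsection{Upper bounds on optimal guessing moments}\label{sec:upper}

Let $G$ be the number of guesses when the values of $X$ are tried in order of decreasing conditional probability given a discrete $Y$. Then $\varepsilon=\prob[G>1]$ is the minimum probability of error in deciding $X$ from $Y$. For $r>0$ and $k\ge1$, put
\begin{align}
F_r=\exp\Bigl(rH_{\frac1{1+r}}(X|Y)\Bigr)-1,\qquad
\delta_r(k)=k^{1+r}-(k-1)^{1+r}-1,
\end{align}
and let $F_0=\delta_0(k)=0$. All of these quantities are nonnegative. As in \cite{SV}, the starting point is an inequality of Bozta\c{s}, whose proof we include.

\begin{lemma}[{\cite[Lemma~2]{Boztas}}]\label{lem:boztas}
For $r\ge0$, $\E[\delta_r(G)]\le F_r$.
\end{lemma}

\begin{IEEEproof}
Let $r>0$. By \eqref{eq:arimoto}, both sides are averages over $y$ of their versions given $Y=y$, so we may take $Y$ constant. Put $a_k=\prob[G=k]^{1/(1+r)}$ and $A_k=a_1+\cdots+a_k$, with $A_0=0$. Since $(a_k)$ is nonincreasing, $A_{k-1}\ge(k-1)a_k$. By convexity of $t^{1+r}$, an increment of length $a_k$ does not decrease when it is moved to the right, so
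\[
(ka_k)^{1+r}-((k-1)a_k)^{1+r}\le A_k^{1+r}-A_{k-1}^{1+r}.
\]
Summing over $k$ gives $\E[\delta_r(G)]+1\le(\sum_ka_k)^{1+r}=F_r+1$.
\end{IEEEproof}

\begin{theorem}\label{thm:upper}
For $0<\rho\le1$,
\begin{align}\label{eq:up1}
\E[G^\rho]\le1+\frac{F_\rho-(1-\rho)(2^\rho-1)\,\varepsilon}{1+\rho}.
\end{align}
For $\rho\ge1$, with $t^+=\max\{t,0\}$,
\begin{align}\label{eq:up2}
\E[G^\rho]\le1+\frac{F_\rho}{1+\rho}+\min\Bigl\{F_{\rho-1},\;\frac12F_{\rho-1}+\frac\rho8F_{(\rho-2)^+}\Bigr\}.
\end{align}
\end{theorem}

\begin{IEEEproof}
Fix an integer $k\ge1$, and let $f(s)=(k-1+s)^\rho-s^\rho$ on $[0,1]$. Then
\[
k^\rho=1+f(1),\qquad \int_0^1f=\frac{\delta_\rho(k)}{1+\rho}.
\]
In view of Lemma~\ref{lem:boztas}, it suffices to bound
\[
R(k)=f(1)-\int_0^1f=\int_0^1\bigl[k^\rho-(k-1+s)^\rho\bigr]\dd s-\frac\rho{1+\rho},
\]
and then to set $k=G$ and take expectations.

For $\rho\le1$, concavity of $t^\rho$ makes $R$ nonincreasing in $k$. Since $R(1)=0$ and $R(2)=-\frac{(1-\rho)(2^\rho-1)}{1+\rho}$, we obtain \eqref{eq:up1}.

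For $\rho\ge1$, $f$ is nondecreasing, so $R(k)\le f(1)-f(0)=\delta_{\rho-1}(k)$. This gives the first term in the minimum. Two integrations by parts give the trapezoidal formula
\[
R(k)=\frac12\,\delta_{\rho-1}(k)+\frac12\int_0^1s(1-s)f''(s)\dd s,
\]
where $f''(s)=\rho(\rho-1)\bigl[(k-1+s)^{\rho-2}-s^{\rho-2}\bigr]$. If $\rho\le2$, then $f''\le0$ and the last term can be dropped. If $\rho\ge2$, then $f''\ge0$, and $s(1-s)\le\frac14$ bounds the last term by $\frac18[f'(1)-f'(0)]=\frac\rho8\,\delta_{\rho-2}(k)$. This gives the second term in the minimum.
\end{IEEEproof}

\begin{remark}
For constant $Y$, Theorem~\ref{thm:upper} compares with \cite{SV} as follows.
\begin{enumerate}[a)]
\item Inequality \eqref{eq:up1} is \cite[Theorem~5a)]{SV}.
\item Dropping the $\varepsilon$ term in \eqref{eq:up1}, and taking the first term of the minimum in \eqref{eq:up2}, gives \cite[Theorem~4]{SV}.
\item For $1\le\rho\le2$, \cite[Theorem~5b)]{SV} reads $\E[G^\rho]\le1+\frac{F_\rho}{1+\rho}+\frac1\rho F_{\rho-1}$. In \eqref{eq:up2}, the coefficient $\frac1\rho$ is reduced to $\frac12$.
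\item For $\rho\ge2$, \cite[Theorem~6]{SV} reads $\E[G^\rho]\le1+\sum_{j=0}^{\lfloor\rho\rfloor}c_jF_{\rho-j}$, with positive coefficients satisfying $c_0=\frac1{1+\rho}$, $c_1=\frac12$ and $c_2\ge\frac\rho4$. In \eqref{eq:up2}, $c_2$ is reduced to $\frac\rho8$ and the terms with $j\ge3$ disappear.
\end{enumerate}
For general $Y$, the same comparisons give \cite[Theorem~8]{SV}, because $\varepsilon\ge1-\sup_y\max_xP_{X|Y}(x|y)$. The improvements affect only the lower-order terms.
\end{remark}

\appendices
\section{The Closed-Form Estimate of $h_M$}

The estimate used in \cite{SV} is
\[
u_M(\beta)=
\begin{cases}
\min\Bigl\{\zeta(\beta)-\frac{(M+1)^{1-\beta}}{\beta-1}-\frac{(M+1)^{-\beta}}2,\;u_M(1)\Bigr\},&\beta>1,\\[1mm]
\ln M+\gamma+\frac1{2M}-\frac1{12M^2+6/5},&\beta=1,\\[1mm]
1+\frac1{1-\beta}\Bigl[(M+\frac12)^{1-\beta}-(\frac32)^{1-\beta}\Bigr],&|\beta|<1,\\[1mm]
\frac{M^{1-\beta}-1}{1-\beta}+\frac12(1+M^{-\beta}),&\beta\le-1,
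\end{cases}
\]
where $\gamma$ is Euler's constant and $\zeta$ is the Riemann zeta function. We need $h_M(\beta)\le u_M(\beta)$ for $\beta>0$, and the opposite inequality for $\beta<0$. The verification follows \cite{SV} and is included only for completeness.

For $\beta=1$, the inequality $h_M(1)<u_M(1)$, valid for all $M\ge1$, is the upper bound in \cite[Theorem~1]{GQ}. For the other values, recall that the integral of a convex function over a unit interval lies between its value at the midpoint and the mean of its values at the endpoints. The order is reversed for a concave function. Apply this to $t^{-\beta}$, which is concave for $-1<\beta<0$ and convex for the other values of $\beta$.
\begin{itemize}
\item For $0<|\beta|<1$, use the midpoints of $[k-\frac12,k+\frac12]$, $2\le k\le M$.
\item For $\beta\le-1$, use the endpoints of $[k,k+1]$, $1\le k<M$.
\item For $\beta>1$, the endpoints of $[k,k+1]$, $k>M$, give
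$\zeta(\beta)-h_M(\beta)-\frac12(M+1)^{-\beta}\ge\int_{M+1}^\infty t^{-\beta}\dd t$. In addition, $h_M(\beta)\le h_M(1)<u_M(1)$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Arikan}
E. Arikan, ``An inequality on guessing and its application to sequential decoding,'' {\em IEEE Trans. Inf. Theory}, vol.~42, no.~1, pp.~99--105, 1996.

\bibitem{Arimoto}
S. Arimoto, ``Information measures and capacity of order $\alpha$ for discrete memoryless channels,'' in {\em Topics in Information Theory}, Colloq. Math. Soc. J. Bolyai, vol.~16, pp.~41--52, 1977.

\bibitem{BHHJ}
A. Basu, I. R. Harris, N. L. Hjort and M. C. Jones, ``Robust and efficient estimation by minimising a density power divergence,'' {\em Biometrika}, vol.~85, pp.~549--559, 1998.

\bibitem{BR}
J. B\'eguinot and O. Rioul, ``What can information guess? Guessing advantage vs. R\'enyi entropy for small leakages,'' arXiv:2401.17057, 2024.

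\bibitem{Bercher}
J.-F. Bercher, ``On some entropy functionals derived from R\'enyi information divergence,'' arXiv:0805.0129, 2008.

\bibitem{BCC}
G. Beretta, T. Cesari and R. Colomboni, ``Generalized Pinsker inequality for Bregman divergences of negative Tsallis entropies,'' arXiv:2602.05744, 2026.

\bibitem{Boztas}
S. Bozta\c{s}, ``Comments on `An inequality on guessing and its application to sequential decoding','' {\em IEEE Trans. Inf. Theory}, vol.~43, no.~6, pp.~2062--2063, 1997.

\bibitem{CV}
T. A. Courtade and S. Verd\'u, ``Cumulant generating function of codeword lengths in optimal lossless compression,'' in {\em Proc. IEEE Int. Symp. Inf. Theory}, 2014.

\bibitem{EH}
T. van Erven and P. Harremo\"es, ``R\'enyi divergence and Kullback--Leibler divergence,'' {\em IEEE Trans. Inf. Theory}, vol.~60, no.~7, pp.~3797--3820, 2014.

\bibitem{GQ}
B.-N. Guo and F. Qi, ``Sharp bounds for harmonic numbers,'' {\em Appl. Math. Comput.}, vol.~218, pp.~991--995, 2011; arXiv:1002.3856.

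\bibitem{HLP}
G. H. Hardy, J. E. Littlewood and G. P\'olya, {\em Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{Hung}
L.-C. Hung, ``A variance representation formula for H\"older's inequality,'' arXiv:2607.23255, 2026.

\bibitem{JHHB}
M. C. Jones, N. L. Hjort, I. R. Harris and A. Basu, ``A comparison of related density-based minimum divergence estimators,'' {\em Biometrika}, vol.~88, pp.~865--873, 2001.

\bibitem{KF}
T. Kanamori and H. Fujisawa, ``Robust estimation under heavy contamination using unnormalized models,'' {\em Biometrika}, vol.~102, pp.~559--572, 2015.

\bibitem{Kumar}
M. Ashok Kumar, A. Sunny, A. Thakre and A. Kumar, ``A unified framework for problems on guessing, source coding and task partitioning,'' arXiv:1907.06889, 2019.

\bibitem{Massey}
J. L. Massey, ``Guessing and entropy,'' in {\em Proc. IEEE Int. Symp. Inf. Theory}, p.~204, 1994.

\bibitem{NSM}
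F. Nielsen, K. Sun and S. Marchand-Maillet, ``On H\"older projective divergences,'' arXiv:1701.03916, 2017.

\bibitem{Renyi}
A. R\'enyi, ``On measures of entropy and information,'' in {\em Proc. Fourth Berkeley Symp. Math. Statist. Probab.}, vol.~1, pp.~547--561, 1961.

\bibitem{Rioul}
O. Rioul, ``Variations on a theme by Massey,'' {\em IEEE Trans. Inf. Theory}, vol.~68, 2022; arXiv:2102.04200.

\bibitem{SV}
I. Sason and S. Verd\'u, ``Improved bounds on lossless source coding and guessing moments via R\'enyi measures,'' {\em IEEE Trans. Inf. Theory}, vol.~64, no.~6, pp.~4323--4346, 2018; arXiv:1801.01265.

\bibitem{Sundaresan}
R. Sundaresan, ``Guessing under source uncertainty,'' {\em IEEE Trans. Inf. Theory}, vol.~53, no.~1, pp.~269--287, 2007.

\end{thebibliography}

\end{document}
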